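\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GKdim}{GKdim}
\DeclareMathOperator{\gldim}{gldim}
\newcommand{\e}{\epsilon}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}

\begin{document}
\title{Cocommutative Hopf domains of finite Gelfand--Kirillov dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over an algebraically closed field, we prove that a cocommutative Hopf algebra of finite Gelfand--Kirillov dimension is a domain if and only if it has no nontrivial finite-dimensional Hopf subalgebra. In the affine connected case we also determine when the global dimension is finite. We then show that every finite-dimensional cocommutative Hopf algebra is a quotient of an affine noetherian PI Hopf domain of finite global dimension, which can be chosen connected if the given Hopf algebra is connected. This extends the Auslander--Kuranishi theorem from finite groups to finite group schemes.
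\end{abstract}

\maketitle

\section{Introduction}

A Hopf algebra which is a domain has no finite-dimensional Hopf subalgebra other than the base field. Call a Hopf algebra with the latter property \emph{torsion-free}. The zero divisor problem asks whether a torsion-free cocommutative Hopf algebra is a domain. For group algebras this is Kaplansky's problem, and for restricted enveloping algebras it is Problem 3.59 of the Dniester notebook (see \cite{SU}). A recent counterexample for groups \cite{OA} shows that some further hypothesis is needed, and finite Gelfand--Kirillov (GK) dimension is the usual one in the structure theory of Hopf algebras. Under this hypothesis the answer is positive for group algebras, by the work of Brown, Farkas--Snider and Cliff \cite{Br, FS, Cl}. It is also positive in characteristic zero, by Moody's induction theorem \cite{KLM}. An analogue for Lie superalgebras is due to Aubry--Lemaire \cite{AL}. These results do not cover connected Hopf algebras in characteristic $p$, where infinitesimal group schemes of arbitrary height take the place of finite groups.

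Connected Hopf domains in characteristic $p$ were studied by Brown--Zhang \cite{BZ}. They proved that an iterated Hopf Ore extension is finite over its centre, has PI degree a power of $p$, and has global dimension equal to its GK-dimension. They asked which finite-dimensional connected Hopf algebras are quotients of such extensions (\cite[Question 9.13]{BZ}; see \cite{HQ}). They also asked how much of their theory holds for all connected Hopf domains of finite GK-dimension \cite[0.5]{BZ}. For groups, the question about quotients has a classical answer: every finite group is a quotient of a finitely generated torsion-free abelian-by-finite group \cite{Hi, AK}. In this paper we solve the zero divisor problem for all cocommutative Hopf algebras of finite GK-dimension, and we use the solution to show that every finite-dimensional cocommutative Hopf algebra is a quotient of such a domain. Our arguments need cocommutativity, so they do not settle the questions of Brown--Zhang for arbitrary connected Hopf algebras.

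Sections \ref{pre} and \ref{ex} contain background material and examples. In Section \ref{central} we consider an affine connected cocommutative Hopf algebra $H$ of finite GK-dimension. We find a central Hopf subalgebra $Z$ such that $H/Z^+H$ is the group algebra of a finite group scheme $G$, and we decide when $H$ has finite global dimension.

Section \ref{Gzero} concerns the Grothendieck group of finitely generated $H$-modules. For torsion-free $H$ we obtain the relation
$$|G|\,[M]=\rk_Z(M)\,[H]\qquad\text{in } G_0(H)\otimes\mathbb Q.$$
The proof passes to the quotient of a general linear group by a maximal torus, where all stabilizers are diagonalizable. This device comes from equivariant $K$-theory \cite{Th, Vi}. In Section \ref{zero} the relation is combined with an Euler characteristic argument, as in the case of group rings \cite{FS}, to solve the zero divisor problem (Theorem \ref{main}).

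In Section \ref{quot} we construct, for every finite group scheme $G$, a surjection of Hopf algebras
$$H\longrightarrow kG$$
where $H$ is an affine noetherian PI domain of finite global dimension (Theorem \ref{realization}). The construction is modelled on the group $F/[R,R]$ of \cite{Hi, AK}. It applies in particular to the higher Frobenius kernels of algebraic groups of positive dimension, whose group algebras are not quotients of enveloping algebras.

The base field $k$ is algebraically closed. Its characteristic is $p>0$, except in Theorems \ref{main} and \ref{realization}, where it is arbitrary. Modules are left modules unless we say otherwise.

\section{Preliminaries}\label{pre}

\subsection{Connected cocommutative Hopf algebras}
Our general reference is \cite{Mo}. We write $\Delta(h)=h_1\otimes h_2$, and denote the counit by $\e$, its kernel by $H^+$, the antipode by $S$, and the space of primitive elements by $P(H)$. The coradical filtration is $\{H_{(s)}\}_{s\ge0}$, and $H$ is \emph{connected} if $H_{(0)}=k$. A connected bialgebra is a Hopf algebra. Hence a connected Hopf algebra is the directed union of its affine (that is, finitely generated) Hopf subalgebras.

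Let $H$ be connected and cocommutative. We use the following standard facts.

\begin{enumerate}[(F1)]
\item $H$ is free, on either side, over each Hopf subalgebra $K$ \cite{Ra}. The assignment $K\mapsto HK^+$ is an order isomorphism from the Hopf subalgebras onto the left ideals that are coideals \cite{Ne}. In particular, if $H$ is noetherian, then all of its Hopf subalgebras are affine.

\item A surjection of Hopf algebras $\pi:H\to\overline H$ has kernel $HK^+$ for a unique normal Hopf subalgebra $K$, called the \emph{Hopf kernel}. The rank of $H$ over $K$ is $\dim\overline H$. For each Hopf subalgebra $D\subset\overline H$ there is exactly one Hopf subalgebra $H_D\supset K$ with $\pi(H_D)=D$. We call it the \emph{preimage} of $D$. It satisfies $H_D/H_DK^+=D$ and $H/HH_D^+=\overline H/\overline HD^+$. All of this follows from \cite{Ne}.

\item The \emph{Verschiebung} $v:H\to H$ is determined by $f^p(h)=f(v(h))^p$ for $f\in H^*$. It is a $p^{-1}$-semilinear Hopf algebra endomorphism with $v(H_{(s)})\subset H_{(\lfloor s/p\rfloor)}$. One has $v(H^+)=0$ if and only if $H$ is generated by $P(H)$, and then $H$ is the restricted enveloping algebra $u(P(H))$ \cite{HS, DG}. If $H$ is affine, then $v^r(H^+)=0$ for some $r$. The least such $r$ is the \emph{height} of $H$.

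\item The global dimension of a Hopf algebra equals the projective dimension of the trivial module \cite{LL}. Hence, by the Hochschild--Serre spectral sequence, $\gldim H\le\gldim K+\gldim\overline H$ in the situation of (F2).
\end{enumerate}

A finite-dimensional cocommutative Hopf algebra is the group algebra $kG=\cO(G)^*$ of a finite group scheme $G$. It is connected exactly when $G$ is infinitesimal. We put $|G|=\dim kG$.

\subsection{Torsion}
\begin{definition}
A Hopf algebra is \emph{torsion-free} if its only finite-dimensional Hopf subalgebra is $k$.
\end{definition}

\begin{lemma}\label{torsion}
A connected cocommutative Hopf algebra $H$ is torsion-free if and only if no nonzero $x\in P(H)$ satisfies $x^p=0$ or $x^p=x$. In that case $H\otimes k'$ is torsion-free over $k'$ for every algebraically closed field $k'\supset k$.
\end{lemma}
\begin{proof}
Such an element $x$ generates a Hopf subalgebra of dimension $p$. Conversely, a finite-dimensional Hopf subalgebra other than $k$ contains a nonzero primitive element $y$. The $p$-th power map is a semilinear operator on the span of the $y^{p^i}$. Either it has a nonzero kernel, or it is bijective, and then it has a nonzero fixed vector because $k$ is algebraically closed.

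A primitive element of $H\otimes k'$ lies in $E\otimes k'$ for some finite-dimensional $E\subset P(H)$. The conditions $x^p=0$ and $x^p=x$ are systems of polynomial equations on $E$ with coefficients in $k$. So the last assertion follows from the Nullstellensatz.
\end{proof}

\begin{lemma}\label{commutative}
Let $B$ be an affine connected Hopf algebra which is commutative and cocommutative.
\begin{enumerate}
\item[\textup{(1)}] If no nonzero $x\in P(B)$ satisfies $x^p=0$, then $B$ is a regular ring.
\item[\textup{(2)}] If $B$ is torsion-free, then $B$ is a polynomial ring.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $B=\cO(U)$ for a commutative unipotent group scheme $U$ of finite type. The Hopf subalgebra $\cO(U/U_{\rm red})$ is finite-dimensional and local. If it is not $k$, then it contains a nonzero nilpotent primitive element, and a suitable $p^i$-th power $x\neq0$ of this element has $x^p=0$. So $U$ is smooth in case (1). In case (2) the finite group of components of $U$ is trivial as well. A smooth connected unipotent group over $k$ is isomorphic, as a variety, to an affine space \cite[IV, \S4]{DG}.
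\end{proof}

\subsection{Two known theorems}
The first is the projectivity criterion of Friedlander--Parshall.

\begin{theorem}[\cite{FP, SFB}]\label{FP}
Let $\mathfrak g$ be a finite-dimensional restricted Lie algebra over $k$. A finite-dimensional $u(\mathfrak g)$-module is projective if it is projective over the subalgebra $k[x]$ for every nonzero $x\in\mathfrak g$ with $x^p=0$.
\end{theorem}

The second is a consequence of Moody's induction theorem.

\begin{theorem}[\cite{KLM}, {\cite[\S37]{Pa}}]\label{Moody}
A crossed product of a division ring with a torsion-free polycyclic-by-finite group is a domain.
\end{theorem}

\section{Examples of torsion-free Hopf algebras}\label{ex}

The enveloping algebra of a nonzero finite-dimensional Lie algebra is a torsion-free Hopf algebra of height one. The next example has larger height.

\begin{example}
Let $H=k\langle x,y\rangle/(yx-xy-x)$, where $x$ is primitive and
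$$\Delta(y)=y\otimes1+1\otimes y+\sum_{i=1}^{p-1}\frac{(p-1)!}{i!\,(p-i)!}\,x^i\otimes x^{p-i}.$$
This is one of the Hopf Ore extensions of \cite[Theorem 0.3]{BZ}. It is a noncommutative cocommutative domain of GK-dimension two and height two.
\end{example}

The remaining examples show that neither cocommutativity nor the growth condition can be omitted from Theorem \ref{main}.

\begin{example}
Let $H=k[g^{\pm1},x]/(x^p)$, where $g$ is group-like and $\Delta(x)=x\otimes1+g\otimes x$. This is the coordinate ring of $\alpha_p\rtimes\mathbb G_m$. The subgroup $\mathbb G_m$ maps trivially to every finite quotient, and its normal closure is the whole group. So $H$ is torsion-free of GK-dimension one, but it is not a domain.
\end{example}

\begin{example}
By \cite{OA} there is a finitely presented torsion-free group $\Gamma$ such that $\mathbb F_2\Gamma$ has zero divisors. For $p=2$, the Hopf algebra $k\Gamma$ is affine, cocommutative and torsion-free, but it is not a domain.
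\end{example}

\section{Central Hopf subalgebras and global dimension}\label{central}

\subsection{A filtration}
Let $H$ be a connected Hopf algebra generated by a finite-dimensional subcoalgebra $C\ni1$. Choose a basis $x_1,\dots,x_m$ of $C^+$ adapted to the coradical filtration. Then
$$\Delta(x_i)-x_i\otimes1-1\otimes x_i\in\sum_{j,l<i}k\,x_j\otimes x_l.$$
Give $x_i$ the weight $3^i$, and let $F_n$ be the span of the words in the $x_i$ of weight at most $n$. Note that $3^j+3^l<3^i$ for $j,l<i$. Therefore $\{F_n\}$ is a Hopf algebra filtration, and the symbols of the $x_i$ are primitive generators of $\gr_FH$. By (F3),
$$\gr_FH=u(L),\qquad L=P(\gr_FH),$$
where $L$ is a positively graded restricted Lie algebra. The count in the next proof is of the kind used in \cite{Sm}.

\begin{lemma}\label{sparse}
If $\GKdim H<\infty$, then for each fixed $s$ we have $\dim(F_n\cap H_{(s)})=O((\log n)^s)$.
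\end{lemma}
\begin{proof}
Since $F_n\subset C^n$, there are constants $c,d$ with $\dim F_n\le cn^d$ for $n\ge1$. Let $\ell(n)=\dim L_{\le n}$. The square-free ordered monomials in a homogeneous basis of $L_{\le n}$ are linearly independent and have degree at most $n\ell(n)$. Thus $2^{\ell(n)}\le c(n\ell(n))^d$ whenever $\ell(n)>0$, and so $\ell(n)=O(\log n)$.

The space $H_{(s)}$ is the kernel of the $s$-fold iterated comultiplication followed by $(id-\e)^{\otimes(s+1)}$. This map is filtered, and its associated graded map is the corresponding map for $u(L)$. Hence the symbol of an element of $H_{(s)}$ lies in $u(L)_{(s)}$. As a coalgebra, $u(L)$ is a tensor product of copies of $k[t]/(t^p)$ with $t$ primitive. So $u(L)_{(s)}$ is spanned by the products of at most $s$ elements of $L$. It follows that $\dim(F_n\cap H_{(s)})\le(1+\ell(n))^s$.
\end{proof}

\subsection{The central Hopf subalgebra}
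For enveloping algebras the following result is Jacobson's theorem; see \cite[Remarks 2.5]{BZ}.

\begin{proposition}\label{centre}
Let $H$ be an affine connected cocommutative Hopf algebra of finite GK-dimension. Then $H$ is free of finite rank over an affine central Hopf subalgebra $Z$. In particular, $H$ is noetherian.
\end{proposition}
\begin{proof}
Consider the adjoint action $h\triangleright a=h_1aS(h_2)$. By cocommutativity,
$$\Delta(h\triangleright a)=(h_1\triangleright a_1)\otimes(h_2\triangleright a_2),$$
so every $H_{(s)}$ is a submodule. Take $C$ as above, and choose $s,w$ with $C\subset F_w\cap H_{(s)}$. The spaces $N_j=C^j\triangleright C$ form an ascending chain, and $N_j\subset F_{(j+1)w}\cap H_{(s)}$. By Lemma \ref{sparse} we have $\dim N_j<j$ for large $j$, so $N_{j+1}=N_j$ for some $j$. Then $N=N_j$ is a finite-dimensional submodule containing $C$.

The matrix coefficients of $N$ generate a commutative subbialgebra $B$ of the finite dual of $H$. If $r$ is the height of $H$, then $f^{p^r}\in k\e$ for all $f\in H^*$. Hence $B$ is finite-dimensional. Let $Z$ be the Hopf kernel of the surjection $H\to B^*$. By (F1) and (F2), $H$ is free of finite rank over $Z$. Since $Z$ acts on $N$ through $\e$, we have
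$$za=(z_1\triangleright a)z_2=az\qquad(z\in Z,\ a\in C).$$
Thus $Z$ is central. It is affine by the Artin--Tate lemma.
\end{proof}

\subsection{Global dimension}
The next result is an analogue of Serre's theorem on groups of finite virtual cohomological dimension.

\begin{proposition}\label{regular}
Let $H$ be an affine connected cocommutative Hopf algebra of finite GK-dimension. Then $\gldim H<\infty$ if and only if no nonzero $x\in P(H)$ satisfies $x^p=0$.
\end{proposition}
\begin{proof}
If such an $x$ exists, then $H$ is free over $k[x]\cong k[t]/(t^p)$, so the trivial module has infinite projective dimension. Assume from now on that there is no such $x$.

Suppose first that $H$ has height at most one. Take $Z$ from Proposition \ref{centre}, and let $d$ be its Krull dimension. The quotient $\overline H=H/Z^+H$ is generated by the image $\mathfrak g$ of $P(H)$, so $\overline H=u(\mathfrak g)$. For $x\in P(H)$ with image $\bar x$, the preimage of $k[\bar x]$ is the commutative Hopf subalgebra $Z[x]$, which is finite over $Z$. By Lemma \ref{commutative}(1), the rings $Z$ and $Z[x]$ have global dimension $d$.

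Let $M$ be a finitely generated $H$-module, and let $\Omega$ be the $d$-th syzygy in a resolution of $M$ by finitely generated free modules. By (F1), $\Omega$ is projective over $Z$ and over every $Z[x]$. Hence $\overline\Omega=\Omega/Z^+\Omega$ is projective over every $k[\bar x]$. Theorem \ref{FP} shows that it is projective over $\overline H$. A free $H$-resolution of $\Omega$ splits over $Z$, so it reduces modulo $Z^+$ to a free resolution of $\overline\Omega$. Therefore
$$\Tor^H_{d+i}(k,M)=\Tor_i^H(k,\Omega)=\Tor_i^{\overline H}(k,\overline\Omega)=0\qquad(i>0).$$
As $H$ is noetherian, the trivial right module has projective dimension at most $d$. So $\gldim H\le d$ by (F4).

Now let $H$ have height $r>1$. After twisting the scalars on the target by the Frobenius automorphism of $k$, the map $v:H\to v(H)$ is a surjection of Hopf algebras. Its Hopf kernel $K$ has height at most one, and $v(H)$ has height $r-1$. Both $K$ and $v(H)$ are Hopf subalgebras of the noetherian Hopf algebra $H$. They are therefore affine and satisfy our assumptions. By induction on the height they have finite global dimension, and (F4) applies.
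\end{proof}

\section{The structure of $G_0(H)$}\label{Gzero}

In this section $H$ is a torsion-free affine connected cocommutative Hopf algebra of finite GK-dimension. Fix $Z$ as in Proposition \ref{centre}. It is a polynomial ring by Lemma \ref{commutative}(2). Write $H/Z^+H=kG$, where $G$ is infinitesimal, and fix a closed embedding $G\subset\GL(E)$ with $\dim E=n$.

For a noetherian ring $\Lambda$, let $\cG(\Lambda)=G_0(\Lambda)\otimes\mathbb Q$, where $G_0(\Lambda)$ is the Grothendieck group of finitely generated $\Lambda$-modules.

\subsection{Equivariant sheaves}
Let $Y$ be a variety with an action of $\GL(E)$. Since $G$ is infinitesimal, it acts on every open subset of $Y$. Thus $\cO_Y$ is a sheaf of $H$-module algebras on which $Z$ acts through $\e$.

\begin{definition}
An \emph{$H$-sheaf} on $Y$ is a quasi-coherent $\cO_Y$-module $\mathcal M$ with an action of $H$ such that $h(am)=(h_1\cdot a)(h_2m)$ for local sections $a$ and $m$, and such that $\mathcal M$ is locally finitely generated over $\cO_Y\otimes Z$.
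\end{definition}

Write $\cG(Y)$ for the rational Grothendieck group of $H$-sheaves on $Y$. If $Y$ is affine, then $\cG(Y)=\cG(\cO(Y)\#H)$. By cocommutativity, we may tensor an $H$-sheaf with a $\GL(E)$-equivariant vector bundle, or pull it back along a flat equivariant morphism, letting $H$ act diagonally. The higher direct images of an $H$-sheaf under a projective equivariant morphism are $H$-sheaves, since $H$ acts on the \v Cech complex and the coherence theorem applies over $Z$.

If $D\subset Y$ is a closed $\GL(E)$-stable subvariety, then the sequence
\begin{equation}\label{loc}
\cG(D)\longrightarrow\cG(Y)\longrightarrow\cG(Y\setminus D)\longrightarrow0
\end{equation}
is exact, by the usual argument. Indeed, let $\mathcal M$ be an $H$-sheaf on $Y\setminus D$. Its direct image on $Y$ contains a coherent $\cO_Y\otimes Z$-submodule $\mathcal N$ extending $\mathcal M$. Since $H$ is finite over $Z$, the subsheaf $H\mathcal N$ is an $H$-sheaf extending $\mathcal M$. So the $H$-sheaves on $Y\setminus D$ form the Serre quotient of those on $Y$ by those supported on $D$. A sheaf supported on $D$ has a finite filtration given by the powers of the ideal of $D$, and this ideal is $H$-stable.

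Let $\mathbb P(E)$ denote the space of lines in $E$.

\begin{lemma}\label{step}
Let $\mathcal E\subset\cO_Y\otimes E$ be a $\GL(E)$-stable subbundle of rank $e<n$, and let $Y'$ be the complement of $\mathbb P(\mathcal E)$ in $Y\times\mathbb P(E)$. Then the pullback $\cG(Y)\to\cG(Y')$ is injective.
\end{lemma}
\begin{proof}
Let $f:Y\times\mathbb P(E)\to Y$ be the projection, and put
$$\kappa=\sum_{j=0}^e(-1)^j\big[\textstyle\bigwedge^jf^*\mathcal E^\vee\otimes\cO(-j)\big].$$
On $\mathbb P(\mathcal E)$, the inclusion $\cO(-1)\subset f^*\mathcal E$ is an invariant nowhere vanishing section of $f^*\mathcal E\otimes\cO(1)$. Its Koszul complex is locally split exact. Hence multiplication by $\kappa$ annihilates the image of $\cG(\mathbb P(\mathcal E))$. On the other hand, $\cO(-j)$ has no cohomology on $\mathbb P(E)$ for $1\le j\le n-1$. Therefore $f_*(\kappa\cdot f^*\alpha)=\alpha$ for all $\alpha\in\cG(Y)$.

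Suppose that $\alpha$ pulls back to zero on $Y'$. By \eqref{loc}, $f^*\alpha$ comes from $\cG(\mathbb P(\mathcal E))$. Then $\kappa\cdot f^*\alpha=0$, and so $\alpha=0$.
\end{proof}

Let $X\subset\mathbb P(E)^n$ be the variety of $n$-tuples of linearly independent lines. It is affine, and the stabilizer in $\GL(E)$ of any geometric point is a maximal torus. Put
$$A=\cO(X),\qquad\Lambda=A\#H.$$

\begin{proposition}\label{injective}
The map $\cG(H)\to\cG(\Lambda)$ sending $[M]$ to $[A\otimes M]$ is injective.
\end{proposition}
\begin{proof}
Let $X_i$ be the variety of $i$-tuples of independent lines, so that $X_0$ is a point and $X_n=X$. Apply Lemma \ref{step} successively to $Y=X_i$, with $\mathcal E$ the sum of the $i$ tautological line bundles. In each case $Y'=X_{i+1}$.
\end{proof}

\subsection{Tensoring with the regular representation}
For an $H$-module $N$, let $H$ act diagonally on $kG\otimes N$. If $N$ is a $\Lambda$-module, then so is $kG\otimes N$, with $A$ acting on the second factor. Define
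$$\theta[N]=[kG\otimes N]-|G|\,[N].$$
This gives operators on $\cG(H)$ and $\cG(\Lambda)$ which commute with the map of Proposition \ref{injective}. The same formula defines an operator for the smash product of $H$ with any affine commutative $G$-algebra, also after extension of the base field. We begin with a single orbit.

\begin{lemma}\label{orbit}
Let $k'\supset k$ be an algebraically closed field, and denote base change to $k'$ by a prime. Let $G_x\subset G'$ be a diagonalizable subgroup scheme, and let $B=\cO(G'/G_x)$. Then $\theta=0$ on $\cG(B\#H')$.
\end{lemma}
\begin{proof}
All tensor products in this proof are over $k'$. Let $K\subset H'$ be the preimage of $k'G_x$. It is free over $Z'$, and $K/Z'^+K=k'G_x$ is a product of copies of $k'$. Let $\widehat Z$ be the completion of $Z'$ at $Z'^+$. The primitive idempotents of $k'G_x$ lift to orthogonal idempotents of $K\otimes_{Z'}\widehat Z$, and these form a $\widehat Z$-basis by Nakayama's lemma. As $Z'$ is a domain, it embeds in $\widehat Z$. Hence $K$ is commutative. By Lemmas \ref{torsion} and \ref{commutative}(2), $K$ is a polynomial ring.

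By (F2) we have $B=(H'/H'K^+)^*$, with the action $(y\cdot b)(\bar h)=b(\overline{S(y)h})$. Let $b\in B$ act on $H'$ by $h\mapsto b(\overline{h_1})h_2$, and let $H'$ act on itself by left multiplication. These operators are right $K$-linear and satisfy the relations of the smash product. So we have an algebra map
\begin{equation}\label{morita}
B\#H'\longrightarrow\End(H'_K).
\end{equation}
The map $h\otimes y\mapsto\overline{h_1}\otimes h_2y$ is an isomorphism of right $H'$-modules $H'\otimes_KH'\to(H'/H'K^+)\otimes H'$, with inverse $\bar h\otimes y\mapsto h_1\otimes S(h_2)y$. It yields
$$\End(H'_K)\cong\Hom_{H'}(H'\otimes_KH',H')\cong H'\otimes B,$$
where $y\otimes b$ corresponds to the operator $h\mapsto b(\overline{h_1})\,yh_2$. Hence \eqref{morita} is bijective, and $B\#H'$ is a matrix ring over $K$.

It follows that $\cG(B\#H')\cong\cG(K)=\mathbb Q$. The rank over $Z'$ is a nonzero linear function on this space, so it is injective. Finally, $kG\otimes_k N$ is isomorphic to $N^{|G|}$ as a $Z'$-module. Thus $\theta[N]$ has rank zero.
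\end{proof}

\begin{proposition}\label{nilpotent}
The operator $\theta$ is nilpotent on $\cG(\Lambda)$, and hence on $\cG(H)$.
\end{proposition}
\begin{proof}
Choose a power $q$ of $p$ such that $G$ acts trivially on $A_0=\{a^q:a\in A\}$. Then $A_0$ is central in $\Lambda$, and $A$ is finite over $A_0$. Let $\cG_j\subset\cG(\Lambda)$ be spanned by the classes of the modules whose support over $A_0$ has dimension at most $j$. This is a finite filtration preserved by $\theta$. By localization and d\'evissage, $\cG_j/\cG_{j-1}$ is a quotient of
$$\bigoplus_{\dim A_0/\mathfrak q=j}\cG\big(\Lambda\otimes_{A_0}k(\mathfrak q)\big),$$
compatibly with $\theta$. Here $k(\mathfrak q)$ is the residue field at the prime $\mathfrak q$. So it is enough to show that $\theta$ vanishes on each summand.

Let $k'$ be an algebraic closure of $k(\mathfrak q)$. Extension of scalars to a finite extension of $k(\mathfrak q)$ is injective on $\cG$, because following it by restriction multiplies each class by the degree. Passing to the direct limit, we see that the summand embeds in
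$$\cG(\Lambda\otimes_{A_0}k')=\cG(A_x\#H'),\qquad A_x=A\otimes_{A_0}k'.$$
The $k'$-algebra $A_x$ is finite-dimensional. It is local, since all its $q$-th powers lie in $k'$. Its residue map defines a point $x\in X(k')$. The stabilizer $G_x\subset G'$ of this point lies in a torus, so it is diagonalizable. The orbit map $G'/G_x\to X'$ is a closed immersion, and the elements of $A_0$ are constant on its image. Hence it gives an $H'$-linear surjection $A_x\to\cO(G'/G_x)$, whose kernel is nilpotent. By d\'evissage,
$$\cG(A_x\#H')=\cG(\cO(G'/G_x)\#H'),$$
and $\theta$ vanishes here by Lemma \ref{orbit}. The statement for $\cG(H)$ now follows from Proposition \ref{injective}.
\end{proof}

\begin{proposition}\label{relation}
For every finitely generated $H$-module $M$ we have $|G|\,[M]=\rk_Z(M)\,[H]$ in $\cG(H)$.
\end{proposition}
\begin{proof}
The map $h\otimes m\mapsto\overline{h_1}\otimes h_2m$ is an isomorphism of $H$-modules $H\otimes_ZM\to kG\otimes M$. Since $Z$ is a polynomial ring, $M$ has a finite free resolution over $Z$. Since $H$ is free over $Z$, it follows that
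$$(|G|+\theta)[M]=[H\otimes_ZM]=\rk_Z(M)\,[H].$$
In particular $(|G|+\theta)[H]=|G|\,[H]$. So the operator $|G|+\theta$ annihilates $|G|\,[M]-\rk_Z(M)\,[H]$. This operator is invertible by Proposition \ref{nilpotent}.
\end{proof}

\section{Zero divisors}\label{zero}

We treat the affine connected case first.

\begin{theorem}\label{connected}
Let $H$ be a torsion-free affine connected cocommutative Hopf algebra of finite GK-dimension. Then $H$ is a noetherian domain, free of finite rank over a central polynomial Hopf subalgebra. Moreover, $\gldim H=\GKdim H$, and the PI degree of $H$ is a power of $p$.
\end{theorem}
\begin{proof}
We use the notation of Section \ref{Gzero}. By Propositions \ref{centre} and \ref{regular}, $H$ is noetherian of finite global dimension. So
$$\chi(M)=\sum_i(-1)^i\dim\Tor_i^H(k,M)$$
is an integer-valued additive function on finitely generated modules, and $\chi(H)=1$. Applying $\chi$ to the relation of Proposition \ref{relation} gives
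$$\rk_Z(M)=|G|\,\chi(M).$$

Let $0\ne a\in H$. Then $Ha$ is a nonzero submodule of a free $Z$-module of rank $|G|$. Its rank is positive and divisible by $|G|$, so it equals $|G|$. The left annihilator of $a$ is therefore a submodule of rank zero in a free $Z$-module, and it vanishes. Thus $H$ is a domain.

An affine noetherian PI Hopf algebra has injective dimension equal to its GK-dimension \cite{WZ}. As $\gldim H$ is finite, it has the same value. The quotient division ring of $H$ has dimension $|G|$ over the quotient field of $Z$. Since $G$ is infinitesimal, $|G|$ is a power of $p$, and hence so is the PI degree.
\end{proof}

The group-like elements can now be handled by Theorem \ref{Moody}.

\begin{theorem}\label{main}
Let $H$ be a cocommutative Hopf algebra of finite GK-dimension over an algebraically closed field of any characteristic. Then $H$ is a domain if and only if it is torsion-free.
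\end{theorem}
\begin{proof}
A finite-dimensional domain over $k$ is $k$, which proves necessity. Suppose that $H$ is torsion-free. By the Cartier--Gabriel--Kostant theorem \cite[5.6]{Mo}, we have $H=H^\circ\#k\Gamma$, where $H^\circ$ is connected and $\Gamma$ is the group of group-like elements. Both $H^\circ$ and $\Gamma$ are torsion-free.

In characteristic zero, $H^\circ$ is an enveloping algebra and hence a domain. In characteristic $p$, it is the directed union of its affine Hopf subalgebras, so it is a domain by Theorem \ref{connected}. A domain of finite GK-dimension is an Ore domain. Let $Q$ be the quotient division ring of $H^\circ$. The action of $\Gamma$ extends to $Q$, and $H\subset Q\#k\Gamma$.

Any two elements of $H$ lie in $Q\#k\Gamma_1$ for some finitely generated subgroup $\Gamma_1\subset\Gamma$. This subgroup has polynomial growth, so it is nilpotent-by-finite by Gromov's theorem \cite{Gr}. Hence $Q\#k\Gamma_1$ is a domain by Theorem \ref{Moody}.
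\end{proof}

\section{Finite-dimensional quotients of Hopf domains}\label{quot}

\subsection{Infinitesimal group schemes}
Now let $G$ be an arbitrary infinitesimal group scheme, and put $N=|G|$. Let $T$ be the tensor algebra on the vector space $(kG)^+$. Identify $k\oplus(kG)^+\subset T$ with the coalgebra $kG$, and extend $\Delta$ and $\e$ multiplicatively. Then $T$ is a connected cocommutative Hopf algebra, and the identity map of $kG$ extends to a surjection of Hopf algebras $T\to kG$.

\begin{lemma}\label{free}
Every Hopf subalgebra $B$ of $T$ is a free associative algebra.
\end{lemma}
\begin{proof}
Use the filtration $F$ of Section \ref{central}, with $C=kG$. The words in the $x_i$ form a basis of $T$, so $\gr_FT$ is a free algebra. With the induced filtration, $\gr_FB$ is a graded Hopf subalgebra of $\gr_FT$. By (F1), the trivial $\gr_FB$-module has projective dimension at most one. A connected graded algebra with this property is free on a set of homogeneous elements. Lifts of these elements freely generate $B$.
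\end{proof}

Let $K$ be the Hopf kernel of $T\to kG$. Since $T$ is free over $K$, we have $\Tor_1^K(k,k)=\Tor_1^T(kG,k)$. The resolution $0\to T^{N-1}\to T\to k\to0$ shows that this space has dimension
$$N(N-1)-N+1=(N-1)^2.$$
So $K$ is a free algebra on $(N-1)^2$ generators.

Let $I$ be the ideal of $K$ generated by all commutators. It is a Hopf ideal, and $K^{\rm ab}=K/I$ is a polynomial ring. By cocommutativity, $t\triangleright[a,b]=[t_1\triangleright a,\,t_2\triangleright b]$ for $t\in T$ and $a,b\in K$. Hence $I$ is stable under the adjoint action of $T$, and $TI=IT$ is a Hopf ideal of $T$. Define
$$H(G)=T/TI.$$
This is an affine connected cocommutative Hopf algebra. It is free of rank $N$ over $K^{\rm ab}$, so its GK-dimension is $(N-1)^2$. There is a surjection $\pi:H(G)\to kG$ with Hopf kernel $K^{\rm ab}$.

The next proof follows Higman's argument for groups \cite{Hi}.

\begin{proposition}\label{cover}
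The Hopf algebra $H(G)$ is torsion-free.
\end{proposition}
\begin{proof}
Write $H=H(G)$. Let $x\in P(H)$ satisfy $x^p=0$ or $x^p=x$, and put $D=k[\pi(x)]\subset kG$. The subalgebra generated by $K^{\rm ab}$ and $x$ is a Hopf subalgebra that contains the Hopf kernel of $\pi$ and maps onto $D$. The same is true of the image in $H$ of the preimage $T_D\subset T$. By (F2), both are equal to $H_D$. Since $T$ is free over $T_D$, we have $TI\cap T_D=T_DI$. Thus $x\in H_D=T_D/T_DI$.

The algebra $D$ is commutative, and $I$ is generated by commutators. So the map $H_D\to D$ factors as
$$H_D\longrightarrow(T_D)^{\rm ab}\longrightarrow D.$$
By Lemma \ref{free}, the middle term is a polynomial ring. The image of $x$ in it is algebraic over $k$ and has counit zero, so it vanishes. Hence $\pi(x)=0$ and $D=k$. But then $T_D=K$, and the first arrow is the identity of $K^{\rm ab}$. So $x=0$, and Lemma \ref{torsion} applies.
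\end{proof}

\subsection{Arbitrary finite group schemes}
Combining this construction with the classical one for groups gives our second main result.

\begin{theorem}\label{realization}
Let $\overline H$ be a finite-dimensional cocommutative Hopf algebra over an algebraically closed field of any characteristic. Then $\overline H$ is a Hopf quotient of a cocommutative Hopf algebra $H$ which is an affine noetherian PI domain of finite global dimension. If $\overline H$ is connected, then $H$ can be chosen connected, of global dimension $(\dim\overline H-1)^2$, and free of finite rank over a central polynomial Hopf subalgebra.
\end{theorem}
\begin{proof}
Write $\overline H=kG\#k\Gamma_0$, where $G$ is infinitesimal and $\Gamma_0$ is a finite group \cite[5.6]{Mo}. In characteristic zero $G$ is trivial, and we put $H(G)=k$. By Proposition \ref{cover} and Theorem \ref{connected}, $H(G)$ is a noetherian domain of global dimension $(|G|-1)^2$, free of finite rank over a central polynomial Hopf subalgebra. This settles the connected case.

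In general, present $\Gamma_0$ as $F/R$, with $F$ free of finite rank, and put $\Gamma=F/[R,R]$. This group is torsion-free, and $\Gamma_1=R/[R,R]$ is a free abelian subgroup of finite rank and finite index \cite{Hi, AK}. Thus $\Gamma$ has finite cohomological dimension, and $k\Gamma$ has finite global dimension.

The construction of $H(G)$ is functorial for automorphisms of $G$. So $\Gamma_0$, and hence $\Gamma$, acts on $H(G)$ by Hopf algebra automorphisms, compatibly with $\pi$. Then
$$H=H(G)\#k\Gamma$$
is a cocommutative Hopf algebra mapping onto $\overline H$. It is a finite module, on either side, over the affine commutative subalgebra $K^{\rm ab}\otimes k\Gamma_1$. Hence it is affine, noetherian and PI. Theorem \ref{Moody}, applied to the quotient division ring of $H(G)$, shows that $H$ is a domain. Finally, the spectral sequence used in (F4) gives $\gldim H\le\gldim H(G)+\gldim k\Gamma<\infty$.
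\end{proof}

\begin{thebibliography}{KLM}

\bibitem[AL]{AL} M. Aubry and J.-M. Lemaire, \emph{Zero divisors in enveloping algebras of graded Lie algebras}, J. Pure Appl. Algebra 38 (1985), 159--166.

\bibitem[AK]{AK} L. Auslander and M. Kuranishi, \emph{On the holonomy group of locally Euclidean spaces}, Ann. of Math. 65 (1957), 411--415.

\bibitem[Br]{Br} K. A. Brown, \emph{On zero divisors in group rings}, Bull. London Math. Soc. 8 (1976), 251--256.

\bibitem[BZ]{BZ} K. A. Brown and J. J. Zhang, \emph{Iterated Hopf Ore extensions in positive characteristic}, arXiv:2004.14702.

\bibitem[Cl]{Cl} G. H. Cliff, \emph{Zero divisors and idempotents in group rings}, Canad. J. Math. 32 (1980), 596--602.

\bibitem[DG]{DG} M. Demazure and P. Gabriel, \emph{Groupes alg\'ebriques}, Masson, Paris, 1970.

\bibitem[FS]{FS} D. R. Farkas and R. L. Snider, \emph{$K_0$ and Noetherian group rings}, J. Algebra 42 (1976), 192--198.

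\bibitem[FP]{FP} E. M. Friedlander and B. J. Parshall, \emph{Support varieties for restricted Lie algebras}, Invent. Math. 86 (1986), 553--562.

\bibitem[Gr]{Gr} M. Gromov, \emph{Groups of polynomial growth and expanding maps}, Publ. Math. IH\'ES 53 (1981), 53--73.

\bibitem[HS]{HS} R. G. Heyneman and M. E. Sweedler, \emph{Affine Hopf algebras, II}, J. Algebra 16 (1970), 271--297.

\bibitem[Hi]{Hi} G. Higman, \emph{Finite groups having isomorphic images in every finite group of which they are homomorphic images}, Quart. J. Math. Oxford 6 (1955), 250--254.

\bibitem[HQ]{HQ} \emph{Hopf quotients of iterated Hopf Ore extensions and prime-index towers}, arXiv:2612.12988.

\bibitem[KLM]{KLM} P. H. Kropholler, P. A. Linnell and J. A. Moody, \emph{Applications of a new $K$-theoretic theorem to soluble group rings}, Proc. Amer. Math. Soc. 104 (1988), 675--684.

\bibitem[LL]{LL} M. E. Lorenz and M. Lorenz, \emph{On crossed products of Hopf algebras}, Proc. Amer. Math. Soc. 123 (1995), 33--38.

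\bibitem[Mo]{Mo} S. Montgomery, \emph{Hopf algebras and their actions on rings}, CBMS Regional Conf. Ser. in Math. 82, Amer. Math. Soc., 1993.

\bibitem[Ne]{Ne} K. Newman, \emph{A correspondence between bi-ideals and sub-Hopf algebras in cocommutative Hopf algebras}, J. Algebra 36 (1975), 1--15.

\bibitem[OA]{OA} OpenAI, \emph{A torsion-free group algebra with zero divisors}, preprint, September 2026, github.com/openai/math.

\bibitem[Pa]{Pa} D. S. Passman, \emph{Infinite crossed products}, Academic Press, 1989.

\bibitem[Ra]{Ra} D. E. Radford, \emph{Pointed Hopf algebras are free over Hopf subalgebras}, J. Algebra 45 (1977), 266--273.

\bibitem[SU]{SU} S. Siciliano and H. Usefi, \emph{Enveloping algebras that are principal ideal rings}, arXiv:1701.00768.

\bibitem[Sm]{Sm} M. K. Smith, \emph{Universal enveloping algebras with subexponential but not polynomially bounded growth}, Proc. Amer. Math. Soc. 60 (1976), 22--24.

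\bibitem[SFB]{SFB} A. Suslin, E. M. Friedlander and C. P. Bendel, \emph{Support varieties for infinitesimal group schemes}, J. Amer. Math. Soc. 10 (1997), 729--759.

\bibitem[Th]{Th} R. W. Thomason, \emph{Algebraic $K$-theory of group scheme actions}, in: Algebraic topology and algebraic $K$-theory, Ann. of Math. Stud. 113, Princeton Univ. Press, 1987, 539--563.

\bibitem[Vi]{Vi} A. Vistoli, \emph{Higher equivariant $K$-theory for finite group actions}, Duke Math. J. 63 (1991), 399--419.

\bibitem[WZ]{WZ} Q.-S. Wu and J. J. Zhang, \emph{Noetherian PI Hopf algebras are Gorenstein}, Trans. Amer. Math. Soc. 355 (2003), 1043--1066.

\end{thebibliography}

\end{document}
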